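\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\SFH}{\mathit{SFH}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{Periodic orbits and the knot Floer homology of periodic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a period of a knot coherent if the knot crosses some spanning disk of the axis always in the same direction. Boyle, Rouse and Williams conjecture that every periodic L-space knot is an iterated torus knot. We prove this for coherent periods exceeding an explicit polynomial in the linking number with the axis and the genus of the quotient. We also classify the coherent quotients having infinitely many L-space lifts: they are the closed positive braids of zero entropy. For fibered strongly quasipositive knots which form a hyperbolic link with the axis, we show that the rank of knot Floer homology is exponentially large in a coherent period. The main tool is an inequality between the fixed points of a braid and the knot Floer homology of its closure, without the axis. We give examples in which this growth is invisible to the Alexander polynomial and the genus.
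\end{abstract}

\maketitle

\section{Introduction}

Let $K\cup A\subset S^3$ be a link with $A$ unknotted and $\lambda=\lk(K,A)>0$. For $q$ coprime to $\lambda$, the preimage of $K$ in the $q$-fold cyclic cover of $S^3$ branched over $A$ is a knot $K_q\subset S^3$. It has \emph{period} $q$, its \emph{quotient} is $K$, and its \emph{axis} is the preimage of $A$. All periodic knots arise this way. We call the period \emph{coherent} if the axis bounds a disk meeting $K_q$ in only $\lambda$ points. This is equivalent to the same condition on $K\cup A$, and it holds whenever $K$ is a closed braid about $A$.

Hendricks \cite{Hen} used localization to compare the knot Floer homology of a doubly-periodic knot with that of its quotient. In the refined form of \cite{HLS,Boy}, her spectral sequence implies $\dim\HFK(K_2)\geq\dim\HFK(K)$. One would like to know which periodic knots have small Floer homology. The extreme case is that of \emph{L-space knots}, those having a positive L-space surgery. Motegi and Teragaito asked which periodic knots have this property \cite[Question 3.3]{MT}. Boyle, Rouse and Williams conjecture that a periodic or freely periodic L-space knot is an iterated torus knot \cite{BRW}. Already in genus two this is difficult, and there it follows from the train track analysis of \cite{FRW}; see also \cite{BHS}. It would not suffice to show that the Alexander polynomial is a product of cyclotomic polynomials, since some hyperbolic L-space knots have that property \cite{BK}.

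Our first goal is to prove the conjecture for large coherent periods. Throughout, let
\[
N=10^5\lambda^3\,(g(K)+\lambda).
\]

\begin{theorem}\label{Large Period Theorem}
If $K_q$ is an L-space knot with coherent period $q\geq N$, then $K_q$ is an iterated torus knot and is braided about its axis.
\end{theorem}

The bound does not involve the crossing number or the geometry of $K\cup A$. Hence it limits the period in terms of the genus alone. For comparison, the torus knot $T_{2,2g+1}$ has coherent period $2g+1$.

\begin{corollary}\label{Genus Corollary}
There is a constant $C$ such that every coherent period of a hyperbolic L-space knot of genus $g$ is at most $Cg^{4/5}$.
\end{corollary}

We can also say exactly when a quotient has infinitely many L-space lifts. A braid has \emph{zero entropy} if its Nielsen--Thurston form has no pseudo-Anosov piece.

\begin{theorem}\label{Classification Theorem}
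Let $K\cup A$ be coherent, with $\lambda\geq2$. The following are equivalent.
\begin{enumerate}
\item $K_q$ is an L-space knot for infinitely many $q$.
\item $K_q$ is an L-space knot for every $q$ coprime to $\lambda$.
\item $K$ is the closure about $A$ of a positive braid of zero entropy.
\end{enumerate}
\end{theorem}

L-space knots are fibered and strongly quasipositive. In this larger class, hyperbolicity forces a lower bound which is exponential in the period.

\begin{theorem}\label{Growth Theorem}
Let $K\cup A$ be a coherent hyperbolic link. If $q\geq N$ and $K_q$ is fibered and strongly quasipositive, then
\[
\dim\HFK(K_q)\geq 4^{q/N}.
\]
\end{theorem}

This applies to the powers of any positive pseudo-Anosov braid which closes to a knot. It cannot be proved by taking Euler characteristics.

\begin{example}\label{Main Example}
There are a positive $5$-braid with closure $K$ and an integer $s$ such that every $K_q$ has the genus and Alexander polynomial of $T_{5,sq}$, while $\dim\HFK(K_q)$ grows exponentially in $q$.
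\end{example}

The key to these results is the following inequality. By fixed and periodic points of a pseudo-Anosov braid we mean those of its canonical representative in the interior of the punctured disk. Their orbits suspend to loops in the complement of the closed braid.

\begin{theorem}\label{Fixed Point Theorem}
Let $B$ be a pseudo-Anosov braid whose closure is a knot $J$. Let $r$ be the infimum of $\lk(\gamma,J)/\operatorname{period}(\gamma)$ over its periodic orbits $\gamma$, and suppose that $r>0$. Then for each $d<2r$, at most $2\dim\HFK(J)$ fixed points of $B$ have linking number $d$ with $J$. If $J$ or its mirror is an L-space knot, at most six do.
\end{theorem}

Ghiggini and Spano \cite{GS} and Ni \cite{NiFix} showed that the next-to-top Floer homology of a fibered knot sees the fixed points of its monodromy. Alfieri and Tsang \cite{AT} have related results for fully punctured pseudo-Anosov maps. For a braid, results of that kind concern the link consisting of the closure \emph{and the axis}. The difficulty is that forgetting the axis may cancel nearly everything, as it does when the closure is trivial. We show that this cannot happen for $d<2r$.

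We do not prove the whole conjecture of \cite{BRW}. Small periods, periods which are not coherent, and free periods are not treated.

The paper is organized as follows. Section~\ref{Background Section} collects what we need about Floer homology and the Thurston norm. In Section~\ref{Proofs Section} we deduce the results on periodic knots from the fixed point inequality. In Section~\ref{Diagram Section} we find the fixed points in a Heegaard diagram, and in Section~\ref{Axis Section} we show that they survive the removal of the axis. Section~\ref{Examples Section} contains examples.

\section{Floer homology and the Thurston norm}\label{Background Section}

All Floer homology is taken over $\mathbb Z_2$.

\subsection{Dual knots}

For a knot $J\subset S^3$ and $n\geq1$, let $J_n^*\subset S^3_n(J)$ be the core of the surgery. Let $h(J)$ be the largest dimension of $\HFK(S^3_n(J),J_n^*)$ in a single relative $\operatorname{spin}^c$ structure, over all $n\geq1$.

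\begin{lemma}\label{Dual Knot Lemma}
We have $h(J)\leq\dim\HFK(J)$. If $J$ or its mirror is an L-space knot, then $h(J)\leq3$.
\end{lemma}

\begin{proof}
The Floer homology of $J_n^*$ is one idempotent summand of the reduced bordered invariant of the exterior of $J$ \cite{HL}. By \cite[Chapter 11]{LOT1}, a basis of this summand is divided into chains. There is one chain for each vertical arrow of the simplified knot complex, one for each horizontal arrow, and one unstable chain. That makes $\dim\HFK(J)$ chains. The members of a chain lie in distinct consecutive gradings, which proves the first claim.

Up to a common shift, the vertical chains occupy the intervals of Alexander gradings spanned by their arrows, and likewise for the horizontal chains. The complex of an L-space knot is a staircase \cite{OSlens}. In a staircase or its dual the vertical intervals do not overlap, and neither do the horizontal ones. So each grading meets at most three chains.
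\end{proof}

\subsection{The Floer polygon}

Let $J\cup A$ be a link with $A$ unknotted and linking number $\lambda\geq2$. Its exterior $M$ is irreducible and has incompressible boundary. The classes
\[
k=\lk(\cdot,J),\qquad u=\lk(\cdot,A)
\]
identify $H_1(M)$ with $\mathbb Z^2$. For an element $(d,j)$ we call $d$ the \emph{degree} and $j$ the \emph{level}.

Let $x$ be the Thurston norm on $H^1(M;\mathbb R)$ \cite{Th}. A minimizing surface for $u$ may be taken connected, with boundary one longitude of $A$ and $\lambda$ meridians of $J$. Hence the link is coherent exactly when $x(u)=\lambda-1$.

Given an open fibered cone $\mathcal C$, let $\Pi\subset\mathbb R^2$ be one half of the dual norm ball, translated so that the classes in $\mathcal C$ attain their minimum at the vertex $0$. The following properties are standard.
\begin{itemize}
\item The width of $\Pi$ in the direction $w$ is $x(w)$.
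\item The vertices of $\Pi$ lie in $(\frac12\mathbb Z)^2$.
\item A class lies in $\overline{\mathcal C}$ exactly when it is nonnegative on $\Pi$, and in $\mathcal C$ exactly when it is positive on $\Pi\setminus\{0\}$.
\item The vertex $z$ opposite to $0$ is integral, and $x(w)=w(z)$ on $\overline{\mathcal C}$.
\end{itemize}

Let $\Gamma_n$ consist of two meridional sutures on $A$ and two sutures of slope $n\geq 1$ on $J$. Their classes are $\pm(0,1)$ and $\pm(n,\lambda)$. The sutured Floer homology $\SFH(M,\Gamma_n)$ is the link Floer homology of $J_n^*\cup A\subset S^3_n(J)$ \cite{Ju1}. Ni proved that, for a link in a rational homology sphere whose exterior has incompressible boundary, the support of link Floer homology is centrally symmetric and has width $x(w)+\sum_i|w(\mu_i)|$ in the direction $w$, where the $\mu_i$ are the meridians \cite[Theorem 1.1]{NiNorm}. Therefore we may normalize gradings so that the convex hull of the support is the Minkowski sum
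\begin{equation}\label{Polygon}
\Pi+[0,(0,1)]+[0,(n,\lambda)].
\end{equation}
Write $H(d,j)$ for the summand in degree $d$ and level $j$.

\begin{lemma}\label{Support Lemma}
Suppose that $r>0$, that $u$ and $k-ru$ lie in $\overline{\mathcal C}$, and that $n\geq r\lambda$. Then $H(0,0)\neq0$, and $H(d,j)=0$ unless $j\geq0$, $d\geq 0$ and $d\geq r(j-1)$.
\end{lemma}

\begin{proof}
All three summands of \eqref{Polygon} lie in the first quadrant, so $0$ is a vertex of their sum. The class $k-ru$ is nonnegative on the first and third summands, and is at least $-r$ on the second.
\end{proof}

Finally, let $M$ be the exterior of $K\cup A$, and let $M_q$ be the exterior of $K_q$ and its axis, with classes $k_q,u_q$. Under the covering $M_q\to M$, the classes $k$ and $u$ pull back to $k_q$ and $qu_q$. The norm is multiplicative under covers \cite[Corollary 6.13]{Ga}, so
\begin{equation}\label{Cover}
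x(ak_q+bu_q)=x(qak+bu).
\end{equation}
Thus the polygon of $M_q$ is obtained from $\Pi$ by multiplying degrees by $q$. In particular, coherence does not depend on $q$.

\section{Proofs of the theorems on periodic knots}\label{Proofs Section}

We use two statements which are proved in Section~\ref{Axis Section}. The second implies Theorem~\ref{Fixed Point Theorem}, by Lemma~\ref{Dual Knot Lemma}.

\begin{proposition}\label{Two Level Proposition}
Suppose that in some degree $d$ the group $\SFH(M,\Gamma_n)$ of $J\cup A$ is supported in two adjacent levels. Then $\dim H(d,j)\leq2h(J)$ for all $j$.
\end{proposition}

\begin{proposition}\label{Fixed Point Proposition}
Under the hypotheses of Theorem~\ref{Fixed Point Theorem}, for each $d<2r$ at most $2h(J)$ fixed points have linking number $d$ with $J$.
\end{proposition}

In this section $M$ is the exterior of a coherent link $K\cup A$. If $\lambda=1$, then $K_q$ is a connected sum of $q$ copies of $K$, and $M$ is not hyperbolic. L-space knots are prime \cite{Kr}, so all our statements are trivial in that case. We assume $\lambda\geq2$.

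\subsection{The fibered cone}

The first lemma is well known; compare \cite[Theorem 3.1]{MT}.

\begin{lemma}\label{Fibration Lemma}
If $q\geq2$ and $K_q$ is fibered, then $k$ is a fibered class of $M$, and
\[
x(k)=2g(K)-1+\lambda,\qquad 2g(K_q)-1=q\,x(k)-\lambda.
\]
\end{lemma}

\begin{proof}
By \cite{Ed}, $K_q$ has an invariant Seifert surface of minimal genus, which must be a fiber. The action on the complementary product is conjugate to a product action \cite[Theorem 8.1]{MS}. So there is an invariant fibration whose fibers meet the axis transversely in $\lambda$ points. Its quotient fibers $M$, and the formulas follow from the Euler characteristics of the fibers.
\end{proof}

Let $\mathcal C$ be the open fibered cone containing $k$. The nonzero vertices $(d,j)$ of $\Pi$ have $d\geq\frac12$ and $|j|\leq x(u)<\lambda$. Hence
\begin{equation}\label{Slope}
d\geq |j|/2\lambda\qquad\text{for all }(d,j)\in\Pi.
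\end{equation}

The next proof compares genus and $\tau$ under twisting, an idea found in \cite{VC,BM}.

\begin{lemma}\label{Cone Lemma}
If $q>4\lambda^2$ and $K_q$ is fibered with $\tau(K_q)=g(K_q)$, then $u\in\overline{\mathcal C}$.
\end{lemma}

\begin{proof}
Let $K'$ be obtained from $K_q$ by two positive full twists along the axis. Its Seifert class is $k_q+2\lambda u_q$. A minimizing surface for this class caps off with $\lambda$ disks to a Seifert surface for $K'$. By \eqref{Slope}, the class $qk+2\lambda u$ lies in $\overline{\mathcal C}$. So \eqref{Cover} and Lemma~\ref{Fibration Lemma} give
\[
2g(K')-1\leq x(qk+2\lambda u)-\lambda=2g(K_q)-1+2\lambda\,u(z).
\]

On the other hand, the twists involve $\lambda$ parallel strands. Using $\lambda$ bands we may splice the standard braid for $T_{\lambda,2\lambda+1}$ into these strands, and $\lambda-1$ more bands remove the extra crossings. This gives a cobordism of genus $\lambda-1$ from $K_q\#T_{\lambda,2\lambda+1}$ to $K'$. Since $\tau$ is additive and bounds the slice genus,
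\[
g(K')\geq\tau(K')\geq g(K_q)+\lambda(\lambda-1)-(\lambda-1).
\]
Thus $\lambda\,u(z)\geq(\lambda-1)^2$, and so the integer $u(z)$ is at least $\lambda-1$. But $\Pi$ contains $z$ and has width $\lambda-1$ in the direction $u$. Therefore $u\geq0$ on $\Pi$.
\end{proof}

\subsection{Exponential lower bounds}

\begin{proposition}\label{Growth Proposition}
Suppose that $k$ lies in an open fibered cone $\mathcal C$ with $u\in\overline{\mathcal C}$. Suppose also that either $K$ is not braided about $A$, or $K$ is the closure of a pseudo-Anosov braid. If $T\geq1$ and $q\geq5\cdot10^4\lambda^3x(k)\,T$, then $h(K_q)\geq4^T$.
\end{proposition}

\begin{proof}
\emph{First suppose that $K$ is not braided.} Cut $M$ along a disk bounded by $A$ with $\lambda$ punctures. The result is a tangle exterior with meridional sutures which is taut and is not a product. Its sutured Floer homology $W$ has dimension at least two \cite[Theorems 1.4 and 9.7]{Ju2}.

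The decomposition theorem identifies $W$ with the level zero part of the Floer homology of $M$, compatibly with relative $\operatorname{spin}^c$ structures \cite{Ju2,Ju3}. So $W$ has independent homogeneous elements $w_0$ and $w_1$ of degrees $0$ and $d_0$, where $0\leq d_0\leq x(k)$. Decomposing $M_q$ along all $q$ lifts of the disk likewise identifies its level zero part with $W^{\otimes q}$, and degrees add. Hence for $M_q$ we have
\[
\dim H(td_0,0)\geq\binom qt .
\]

By \eqref{Cover} and \eqref{Slope}, Lemma~\ref{Support Lemma} applies to $M_q$ with $r=q/2\lambda$ and $n$ large. In degrees less than $r$, only the levels $0$ and $1$ occur. Let $t$ be the largest integer with $t\,x(k)<r$. Then $2T+1\leq t\leq q/2$, and Proposition~\ref{Two Level Proposition} gives $2h(K_q)\geq\binom qt\geq2^t\geq2\cdot4^T$.

\emph{Now suppose that $K$ is the closure of a pseudo-Anosov braid $B$.} Then $u$ is fibered, so $u\in\mathcal C$. An invariant train track gives a Markov partition with $R\leq9\lambda$ rectangles \cite[Section 3]{BH}. Its transition graph is primitive and has at least two edges. By Wielandt's bound, any two vertices are joined by walks of every length at least $R^2$.

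A closed walk determines a class in $H_1(M)$ whose level is its length, and these classes add under concatenation. By Fried's theorem \cite{Fr}, they span the cone dual to $\overline{\mathcal C}$, which is the cone spanned by $\Pi$. The nonzero vertices of $\Pi$ have level at least $\frac12$ and degree at most $x(k)$. So a closed walk of length $\ell$ has degree at most $2x(k)\ell$. The least ratio of degree to length is the number $r$ of Theorem~\ref{Fixed Point Theorem}. It is attained by a simple cycle $c$, and $r\geq1/2\lambda$ by \eqref{Slope}.

Fix a vertex $o$ of $c$, and put $L=2R^2+1<200\lambda^2$. There are two distinct closed walks $\omega_0,\omega_1$ of length $L$ based at $o$, since the middle edge can be prescribed. Define $t$ by
\[
t+1=\big\lfloor q/800\lambda^3x(k)\big\rfloor,
\]
so that $t\geq60T$. Choose a closed walk $\omega$ at $o$ of length at most $L$, and $s\geq0$, so that the walks
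\[
\omega_{i_1}\cdots\omega_{i_t}\,\omega\,c^s,\qquad i_1,\dots,i_t\in\{0,1\},
\]
have length $q$. Each of them has degree at most
\[
qr+2x(k)(t+1)L<qr+q/2\lambda\leq2qr.
\]
The degree depends only on $\sum i_j$, so at least $2^t/(t+1)$ of these walks have the same degree.

Each walk determines a fixed point of $B^q$ in the rectangle $o$. A fixed point in the interior of the rectangle comes from only one walk. Each side of the rectangle contains at most one periodic point, which comes from at most two walks. Since the number $r$ for $B^q$ is $qr$, Proposition~\ref{Fixed Point Proposition} gives
\[
2h(K_q)\geq\frac{2^t}{t+1}-8\geq2\cdot4^T.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Growth Theorem}]
Strongly quasipositive knots have $\tau=g$ \cite{Liv}. So Lemmas~\ref{Fibration Lemma} and~\ref{Cone Lemma} apply, and $N\geq5\cdot10^4\lambda^3x(k)$. If $K$ is braided, the braid is pseudo-Anosov because $M$ is hyperbolic. Apply Proposition~\ref{Growth Proposition} with $T=q/N$, and then Lemma~\ref{Dual Knot Lemma}.
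\end{proof}

\subsection{Periodic L-space knots}

\begin{proof}[Proof of Theorem~\ref{Large Period Theorem}]
An L-space knot is fibered and has $\tau=g$ \cite{NiFib,OSlens}, so Lemmas~\ref{Fibration Lemma} and~\ref{Cone Lemma} apply. Since $h(K_q)\leq3$, Proposition~\ref{Growth Proposition} shows that $K$ is the closure of a braid $B$. Then $u$ and $k$ both lie in $\mathcal C$.

The canonical reduction of $B$ gives nested solid tori $V_0\supset\cdots\supset V_\ell$, where $V_0$ is the exterior of $A$ and $V_\ell$ is a neighborhood of $K$. Give each its Seifert framing. The core of $V_i$ in $V_{i-1}$ is then the closure of a periodic or pseudo-Anosov braid $B_i$ on $p_i$ strands, where $p_1\cdots p_\ell=\lambda$. Let $P_i\subset S^3$ be the closure of $B_i^q$.

Seifert longitudes lift to Seifert longitudes. Hence $K_q$ is the iterated satellite with patterns $B_1^q,\dots,B_\ell^q$. If a satellite knot has a nontrivial L-space surgery, then so do its companion and its pattern, regarded as knots in $S^3$ \cite{HRW}. Therefore $h(P_i)\leq3$ for every $i$.

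Suppose that $B_i$ is pseudo-Anosov. The piece $M_i=V_{i-1}\setminus\operatorname{int}V_i$ is the exterior of the closure of $B_i$ and its axis. The classes $k$ and $u$ restrict to positive integer multiples of the corresponding classes $k'$ and $u'$ of $M_i$. Fibered classes restrict to fibered classes on the pieces of the torus decomposition, and the norm is additive over these pieces \cite[Proposition 3.5 and Theorem 4.2]{EN}. So every rational class on the segment from $u'$ to $k'$ is fibered, and the segment lies in one open fibered cone. Moreover $x(k')\leq x(k)$ and $p_i\leq\lambda$. Proposition~\ref{Growth Proposition} now gives $h(P_i)\geq4$, a contradiction.

Thus every $B_i$ is periodic. Since it permutes its strands cyclically, it is conjugate to a power of $\sigma_1\cdots\sigma_{p_i-1}$. So $K_q$ is an iterated torus knot.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Genus Corollary}]
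By Lemma~\ref{Fibration Lemma}, $g(K)+\lambda\leq x(k)+1\leq 2x(k)$ and $(q-1)x(k)\leq2g$. By Theorem~\ref{Large Period Theorem},
\[
q<N\leq10^5(2x(k))^4\leq10^5(8g/q)^4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Classification Theorem}]
Clearly (2) implies (1). Under either (1) or (3), $K$ is the closure of a braid of zero entropy; for (1) this was shown in the proof of Theorem~\ref{Large Period Theorem}. Such a braid is conjugate to the last term of a sequence $D_0,\dots,D_\ell$, where $D_0$ has one strand and $D_i$ is the $p_i$-fold blackboard parallel of $D_{i-1}$ followed by $(\sigma_1\cdots\sigma_{p_i-1})^{m_i}$. Here $p_i\geq2$ and $m_i$ is coprime to $p_i$.

Let $D_i$ have $\lambda_i$ strands and writhe $e_i$. In the pure braid $D_\ell^\lambda$, two strands which first separate at stage $i$ have linking number $\lambda m_i/\lambda_i$. So (3) holds exactly when all the $m_i$ are positive.

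Let $J_i$ be the closure of $D_i^q$. It is the $(p_i,\,q(p_ie_{i-1}+m_i))$ cable of $J_{i-1}$. By Hedden and Hom \cite{Hed,Hom}, the $(p,s)$ cable of a nontrivial knot $J$ is an L-space knot if and only if $J$ is one and $s/p\geq2g(J)-1$. If $m_1,\dots,m_{i-1}$ are positive, then $2g(J_{i-1})-1=qe_{i-1}-\lambda_{i-1}$, and the inequality becomes
\begin{equation}\label{Cable}
qm_i\geq-\lambda_i.
\end{equation}
Positive cables of the unknot are also L-space knots, so (3) implies (2). Conversely, suppose that $K_q$ is an L-space knot for some $q>\lambda$. Then $J_1=T_{p_1,qm_1}$ is nontrivial, and all the $J_i$ are L-space knots. So $m_1>0$, and \eqref{Cable} shows inductively that every $m_i$ is positive.
\end{proof}

\section{Heegaard diagrams for mapping tori}\label{Diagram Section}

For the rest of the proof, $M$ is the exterior of $J\cup A$. In this section $J$ is the closure about $A$ of a pseudo-Anosov braid $B$ on $\lambda$ strands, and $\mathcal C$ is the fibered cone containing $u$.

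\begin{proposition}\label{Nielsen Proposition}
For $d\neq0$, the dimension of $H(d,1)$ is at least the number of fixed points of $B$ having linking number $d$ with $J$.
\end{proposition}

\subsection{The diagram}

Let $F$ be a disk with $\lambda$ holes. Divide each boundary circle into two intervals, one of type $a$ and one of type $b$, and let $S^a$ and $S^b$ be the unions of the intervals of each type. Represent $B$ by a diffeomorphism $\phi$ of $F$ which preserves $S^a$ and $S^b$ and fixes the outer boundary pointwise. Then
\[
M=F\times[0,1]/(y,1)\sim(\phi(y),0).
\]
The suspension of $S^a\cap S^b$ consists of two meridians of $A$ and two parallel longitudes of $J$. Composing $\phi$ with Dehn twists about one hole, we arrange that it is $\Gamma_n$.

For each hole, draw two arcs from the outer component of $S^b$ to the component of $S^b$ on that hole, one passing on each side of the hole. This gives disjoint arcs $b_1,\dots,b_{2\lambda}$ which cut $F$ into disks, each containing one component of $S^a$. Notice that
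\begin{equation}\label{No Loops}
\text{no $b_i$ has both ends on the same component of $S^b$.}
\end{equation}
Let $a_1,\dots,a_{2\lambda}$ be the dual arcs, with ends on $S^a$. Thus $a_i$ meets $b_i$ in one point $v_i$ and misses the other $b_j$. The $a_i$ cut $F$ into disks, each containing one component of $S^b$. Therefore the surface
\[
\Sigma=(F\times\{0\})\cup(S^a\times[0,\tfrac12])\cup(F\times\{\tfrac12\})\cup(S^b\times[\tfrac12,1]),
\]
with its interior pushed into $M$, is a Heegaard surface for $(M,\Gamma_n)$. Its curves are
\[
\alpha_i=\partial(a_i\times[0,\tfrac12]),\qquad \beta_i=\partial(b_i\times[\tfrac12,1]).
\]

The intersection points are the $v_i$ in $F\times\{\frac12\}$ and the points of $a_i\cap\phi(b_j)$ in $F\times\{0\}$. A point $y\in a_i\cap\phi(b_j)$ determines a path in $M$ which runs from $v_j$ to $y$ in the disk bounded by $\beta_j$, and then to $v_i$ in the disk bounded by $\alpha_i$. For any generator these paths close up to a cycle. Its homology class is the difference in grading from the generator $\mathbf v=(v_1,\dots,v_{2\lambda})$. (There is a global choice of sign here, which is harmless because \eqref{Polygon} is centrally symmetric.)

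The class $u$ counts the coordinates of the generator in $F\times\{0\}$. So $\mathbf v$ is the only generator of least level, and it lies at the vertex $0$ of \eqref{Polygon}. A generator of level one consists of a point $y\in a_i\cap\phi(b_i)$ together with the $v_j$ for $j\neq i$. We denote it by $y$. Its cycle is a single loop $\ell_y$.

\subsection{The splitting by free homotopy classes}

Cutting $\Sigma$ along $S^a\times\{\frac14\}$ and $S^b\times\{\frac34\}$ gives two bordered sutured diagrams,
\[
\mathcal D_{\mathrm{id}}=(F,\{a_i\},\{b_i\}),\qquad \mathcal D_\phi=(F,\{a_i\},\{\phi(b_i)\}).
\]
These are the diagrams which Lipshitz, Ozsv\'ath and Thurston use in \cite{LOT4}, and we borrow their observation that in the next-to-extremal grading one can work in $F$ itself. After an isotopy of $\phi$ we may assume that $\mathcal D_\phi$ is admissible.

We use the pairing theorem for bordered sutured diagrams \cite{Z1}. It allows a disconnected gluing surface, and applies to boundary components of $\beta$ type as well as of $\alpha$ type \cite[Section 3]{Z2}, \cite[Section 3]{LOT3}. (Gluing along two boundary pieces at once is also the construction behind \cite[Theorem 14]{LOT2}.) It says that the sutured complex of $\Sigma$ is homotopy equivalent to
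\[
E=\widehat{\mathit{BSA}}(\mathcal D_\phi)\boxtimes\widehat{\mathit{BSD}}(\mathcal D_{\mathrm{id}}),
\]
a complex with the same generators, relative $\operatorname{spin}^c$ structures and mod two gradings.

\begin{lemma}\label{Homotopy Lemma}
If $y$ has level one and $y'$ appears in $\partial y$ in $E$, then $\ell_y$ and $\ell_{y'}$ are freely homotopic in $M$.
\end{lemma}

\begin{proof}
Each region of $\mathcal D_{\mathrm{id}}$ which avoids the sutures is a hexagon. It has one side on $S^a$, one side on $S^b$, and two opposite corners $v_i$ and $v_j$. Each segment of $S^a$ or $S^b$ between consecutive ends of arcs is a side of exactly one hexagon. Let $Q\subset F$ be the graph with vertices $v_i$ and one edge crossing each hexagon. A chord of $S^a$ or of $S^b$ determines an edge path in $Q$. This path is homotopic in $F$, with fixed ends, to the chord extended along the arcs at its two ends.

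At level one, the algebra has one strand on $S^a$ and one on $S^b$. A term in the differential of $\widehat{\mathit{BSD}}(\mathcal D_{\mathrm{id}})$ therefore has coefficient $\rho\otimes\rho'$, where $\rho\subset S^a$ and $\rho'\subset S^b$ are single chords. These chords record the boundary multiplicities of one domain, so their paths use the same edges of $Q$, each once. By \eqref{No Loops}, the path of $\rho'$ is embedded. Hence the two paths coincide.

Let $y\in a_i\cap\phi(b_i)$ and $y'\in a_j\cap\phi(b_j)$. By the definition of $\boxtimes$, there is a sequence of coefficients $\rho_1\otimes\rho'_1,\dots,\rho_m\otimes\rho'_m$ as above, possibly empty, and a holomorphic curve in $\mathcal D_\phi$ from $y$ to $y'$ with these chords as its asymptotics, in this order. Let $\eta$ be the concatenation of the corresponding paths in $Q$. It runs from $v_i$ to $v_j$.

The curve has degree one over the strip, so its source is a disk with boundary punctures. Its projection to $F$ is a homotopy between its $\alpha$ and $\beta$ sides:
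\[
[y,v_i]\cdot\eta\cdot[v_j,y']\;\simeq\;[y,\phi(v_i)]\cdot\phi(\eta)\cdot[\phi(v_j),y'].
\]
The brackets denote subarcs of the $a$ arcs on the left and of the $\phi(b)$ arcs on the right. Put $c_y=[\phi(v_i),y]\cdot[y,v_i]$. The relation says that $c_{y'}\simeq\phi(\eta)^{-1}\cdot c_y\cdot\eta$. The loop $\ell_y$ is freely homotopic to $\{v_i\}\times[0,1]$ followed by $c_y$. So $\eta\times[0,1]$ provides the required homotopy.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Nielsen Proposition}]
By Lemma~\ref{Homotopy Lemma}, the level one part of $E$ is a direct sum of complexes $E_c$, indexed by the free homotopy classes $c$ of loops of level one. These classes are the Reidemeister classes of $\phi$. Up to one overall sign, $\chi(E_c)$ is the signed count of the points $y\in a_i\cap\phi(b_i)$, over all $i$, with $\ell_y\in c$.

Now $F$ is homotopy equivalent to the graph whose vertices are the components of $S^b$ and whose edges are the $b_i$. The signed counts above are the contribution of the edges to the Reidemeister trace of $\phi$. Only the outer vertex is fixed, and it contributes to the class of a meridian of $A$, which has degree zero. By the Reidemeister trace formula \cite{Ji}, when $c$ has nonzero degree, $\pm\chi(E_c)$ is the index of the fixed point class $c$.

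These indices are homotopy invariants. Each interior fixed point of a pseudo-Anosov map has nonzero index and is alone in its class \cite{JG}. So distinct fixed points of linking number $d$ give distinct summands $E_c$ of degree $d$ with nonzero homology.
\end{proof}

\section{Forgetting the axis}\label{Axis Section}

\begin{proof}[Proof of Proposition~\ref{Two Level Proposition}]
Take an admissible Heegaard diagram for $J_n^*\cup A\subset S^3_n(J)$ with two basepoints on each component. Form the link complex over $\mathbb Z_2[U,V]$ in which disks avoid the basepoints of $J_n^*$, and $U$ and $V$ record their multiplicities at the basepoints of $A$ \cite{OSlink}. A disk changes the relative $\operatorname{spin}^c$ structure by a multiple of the meridian of $A$. So the complex splits by degree, and $U$ and $V$ shift the level by one in opposite directions.

Consider the summand of degree $d$, and cancel all arrows with coefficient $1$. The resulting complex is free on $H'\oplus H''$, where $H'$ and $H''$ are the groups $H(d,j)$ in the two adjacent levels. Its differential has the form
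\[
\partial=UX+VY+(\text{terms divisible by }UV),
\]
where, after naming the two groups suitably, $X\colon H'\to H''$ and $Y\colon H''\to H'$. The coefficient of $UV$ in $\partial^2=0$ gives $YX=0$ and $XY=0$. Hence
\[
\rk X+\rk Y\leq\min(\dim H',\dim H'').
\]

Setting $(U,V)=(1,0)$ or $(0,1)$ forgets one basepoint of $A$. This leaves a diagram for $J_n^*$ with an extra free basepoint. So in either case the homology of our summand is two copies of the knot Floer homology of $J_n^*$ in a single relative $\operatorname{spin}^c$ structure. Adding the two dimensions,
\begin{align*}
4h(J)&\geq2(\dim H'+\dim H'')-2(\rk X+\rk Y)\\
&\geq2\max(\dim H',\dim H'').\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Fixed Point Proposition}]
Every fixed point has linking number at least $r$, so we may assume that $0<d<2r$. Let $\mathcal C$ be the fibered cone containing $u$. The class $k-ru$ is nonnegative on all periodic orbits, so it lies in $\overline{\mathcal C}$ by \cite{Fr}. Choose $n\geq r\lambda$.

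By Lemma~\ref{Support Lemma}, $H(d,j)=0$ unless $0\leq j\leq2$. Since $u\in\mathcal C$, the only point of \eqref{Polygon} of level zero is the origin. Hence degree $d$ is supported in levels one and two. By Propositions~\ref{Nielsen Proposition} and~\ref{Two Level Proposition}, the number of fixed points in question is at most $\dim H(d,1)\leq2h(J)$.
\end{proof}

\section{Examples}\label{Examples Section}

\subsection{The case of a cable}

A quotient can have a nontrivial L-space lift without having infinitely many. In the notation of the proof of Theorem~\ref{Classification Theorem}, take $(p_1,m_1)=(2,1)$ and $(p_2,m_2)=(2,-1)$. For odd $q$, the knot $K_q$ is the $(2,q)$ cable of $T_{2,q}$. By \eqref{Cable}, it is an L-space knot for $q=3$ and for no larger $q$.

\subsection{The case of the Burau kernel}

We construct Example~\ref{Main Example}. The Burau representation of the $5$-strand braid group has a noncentral kernel \cite{Bi}, which therefore contains a pseudo-Anosov braid $\kappa$ \cite{Lo}. This braid is pure and has writhe zero. Let $\delta=\sigma_1\sigma_2\sigma_3\sigma_4$ and $\kappa_i=\delta^i\kappa\delta^{-i}$.

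We claim that $\kappa^t\delta$ is pseudo-Anosov for large $t$. It is irreducible, because it permutes a prime number of strands cyclically. If it were periodic, it would be conjugate to $\delta$, and comparing fifth powers would give $\kappa_0^t\cdots\kappa_4^t=1$. But $\delta$ has order five modulo the center. So either the $\kappa_i$ all have the same attracting foliation, or they are pairwise independent and their high powers generate a free group. In both cases the product is nontrivial for large $t$.

The central braid $\delta^5$ is a full twist, so $B=\kappa^t\delta^{5m+1}$ is a positive pseudo-Anosov braid for large $m$. Let $K$ be its closure and $s=5m+1$. The braids $B^q$ and $\delta^{sq}$ are positive and have the same writhe and Burau matrix. Hence $K_q$ has the genus and Alexander polynomial of the L-space knot $T_{5,sq}$. Nevertheless, Theorem~\ref{Growth Theorem} gives $\dim\HFK(K_q)\geq4^{q/N}$ for all $q\geq N$ coprime to five, whereas $\dim\HFK(T_{5,sq})\leq4sq$.

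\end{document}
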